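\documentclass[11pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ex}{\operatorname{ex}}

\title{Clique subdivisions of optimal order via crux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a graph with minimum degree at least $r$ and girth at least five.
We prove that $G$ contains a subdivision of $K_{r+1}$, unless some subgraph
with $O(r^2)$ vertices has average degree $\Omega(r)$.
Consequently, girth seven forces a subdivision of $K_{r+1}$ for all large $r$.
This improves the bound of fifteen obtained by K\"uhn and Osthus for a problem
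of Mader, in which girth four is known not to suffice.
\end{abstract}

\section{Introduction}

A \emph{$K_t$-subdivision} in a graph $G$ consists of $t$ distinct vertices
and, for each pair of them, a path joining that pair, such that no internal
vertex of one path lies on another. The $t$ vertices are called the
\emph{branch vertices}. Each of them has degree at least $t-1$, so an
$r$-regular graph contains no $K_{r+2}$-subdivision.

Which degree conditions force a clique subdivision is one of the oldest
questions in extremal graph theory. In 1967, Mader~\cite{Mader1967} showed that
large average degree suffices. Bollob\'as and Thomason~\cite{BT} and Koml\'os
and Szemer\'edi~\cite{KS} proved that average degree $d$ forces a clique
subdivision of order $\Omega(\sqrt d)$, which is tight for complete bipartite
graphs. For the corresponding coloring problem, which goes back to Haj\'os,
Fox, Lee and Sudakov~\cite{FLS} conjectured that chromatic number $k$ forces
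order $\Omega(\sqrt{k\log k})$. This was recently confirmed in~\cite{Chromatic}.

Much larger subdivisions appear when short cycles are excluded. Balogh, Liu and
Sharifzadeh~\cite{BLS} obtained order $\Omega(d)$ in $C_6$-free graphs, and Liu
and Montgomery~\cite{LM} obtained it in $C_4$-free graphs, proving a conjecture
of Mader. At large girth the degree obstruction is the only one.
Mader~\cite{Mader1998} proved that for every $r$ there is a least integer
$g(r)$ such that every graph with minimum degree at least $r$ and girth at
least $g(r)$ contains a $K_{r+1}$-subdivision, and he raised the problem of
determining it. His bound was linear in $r$. K\"uhn and Osthus~\cite{KO2002}
proved that $g(r)\le186$ for all $r$ and that $g(r)\le15$ for $r\ge435$.
They later improved the first bound to $27$~\cite{KO2006}.
To our knowledge these remain the best upper bounds. The graph $K_{r,r}$ shows
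that $g(r)\ge5$ for $r\ge4$, and it is possible that girth five always
suffices. For recent work on the induced version, see Kuang and Wang~\cite{KW}.

For a graph $G$ and $d>0$, let $c(G,d)$ be the least order of a subgraph of $G$
with average degree at least $d$, and put $c(G,d)=\infty$ if there is none.
The \emph{$\alpha$-crux} of $G$ is $C_\alpha(G)=c(G,\alpha d(G))$.
It originates in~\cite{LM} and owes its name to Haslegrave, Hu, Kim, Liu, Luan
and Wang~\cite{HHKLLW}. Improving a result of Im, Kim, Kim and
Liu~\cite{IKKL}, Yang and Yang (see~\cite{WY}) found clique subdivisions of
order $\Omega(\min\{d(G),\sqrt{C_\alpha(G)/\log C_\alpha(G)}\})$ for small
fixed $\alpha$. Wang and Yang~\cite{WY} found minors of average degree
$\Omega_\alpha(\sqrt{d(G)C_\alpha(G)})$.

These crux theorems lose a constant factor, whereas Mader's problem allows no
loss at all: in an $r$-regular graph, every edge at every branch vertex must be
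used. Our main theorem shows that the crux yields the exact order as well.

\begin{theorem}\label{thm:main}
There is an absolute constant $K$ such that the following holds for every
positive integer $r$. If a graph $G$ has girth at least five, minimum degree at
least $r$, and
\[
c(G,r/K)>Kr^2,
\]
then $G$ contains a $K_{r+1}$-subdivision.
\end{theorem}

Regular graphs show that the order $r+1$ is best possible. The crux hypothesis
asks only for a constant factor more than girth five already provides, since
the Moore bound gives $c(G,r/K)\ge(r/2K)^2$. For large $r$ it holds
automatically when there is no $6$-cycle, and so we obtain the following.

\begin{corollary}\label{cor:seven}
For all sufficiently large $r$, every graph with minimum degree at least $r$
and girth at least seven contains a $K_{r+1}$-subdivision.
Thus $5\le g(r)\le7$.
\end{corollary}

We do not determine $g(r)$, and the cases of girth five and six remain open.
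Theorem~\ref{thm:main} reduces them to graphs that contain a subgraph of
average degree $\Omega(r)$ whose order is within a constant factor of the Moore
bound. Incidence graphs of projective planes are examples.

The proof builds on the extraction idea of Wang and
Yang~\cite[Lemma~3.2]{WY}. They choose a subgraph that is extremal for a size
penalty calibrated at the crux. Its expansion deteriorates above that scale,
but the growth in order more than pays for the loss. We apply such a penalty to
the number of vertices of degree less than $r$, so that almost all vertices
keep the degree needed in a branch vertex. Counting deficient vertices across a
separation follows Mader's argument for highly connected
subgraphs~\cite{Mader1972}; see also~\cite{KO2002}. We then draw the branch
vertices from two stars, so that no other vertex is adjacent to three of them.
The paths come from a flow of least quadratic congestion, an object used by
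Biswal, Lee and Rao~\cite{BLR}. We round the flow with the local lemma, as is
customary for routing in expanders~\cite{BFU}.

\paragraph{Organization of the paper.}
Section~\ref{sec:notation} fixes the terminology and the constants.
Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}, apart from a
linking lemma that is deferred to Appendix~\ref{app:link}.
Section~\ref{sec:applications} derives Corollary~\ref{cor:seven} and treats
subgraphs of Hamming graphs and pseudorandom graphs.

\section{Notation}\label{sec:notation}

Graphs are finite and simple, and logarithms are natural. We write $|H|$,
$e(H)$ and $d(H)$ for the order, the number of edges and the average degree of
a graph $H$. The open and closed neighborhoods of a vertex $v$ are $N(v)$ and
$N[v]$, and $d(v,X):=|N(v)\cap X|$. For a real function $\omega$ on $V(H)$, put
$\omega(X):=\sum_{x\in X}\omega(x)$ and
$\|\omega\|:=(\sum_x\omega(x)^2)^{1/2}$. If $H$ has girth at least five, then
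\begin{equation}\label{eq:girth}
d(x,N[v])\le1\qquad\text{for all distinct }x,v\in V(H).
\end{equation}
In particular, two vertices have at most one common neighbor, and adjacent
vertices have none.

Throughout, we use the constants
\[
\eta:=10^{-5},\qquad \varepsilon:=10^{-9},\qquad
M:=(2\cdot10^5/\varepsilon)^2,
\]
and $K$ is an absolute constant that is sufficiently large compared with $M$.

A \emph{separation} of $H$ is a partition $(S,T,S')$ of $V(H)$, with empty
parts allowed, that has no edge between $S$ and $S'$. Its \emph{size} is
$|T|+\min\{|S|,|S'|\}$. We call $H$ an \emph{$m$-expander} if it is connected
and every separation $(S,T,S')$ of size $s\ge m$ satisfies
\begin{equation}\label{eq:expander}
|T|\ge\frac{\varepsilon}{5}\,m^{1/3}s^{2/3}.
\end{equation}

Let $W\subseteq R\subseteq V(H)$. We say that $W$ is \emph{$r$-anchored outside
$R$} if there are a set $Z^*\subseteq V(H)\setminus R$ and a partition
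$W=W_1\mathbin{\dot\cup}W_2$ with the following properties.
\begin{enumerate}[label=\rm(A\arabic*)]
\item\label{A1} Every vertex of $Z^*\cup W_1$ has at least $r/30$ neighbors in
$Z^*$.
\item\label{A2} There are probability distributions $g_w$ on $N(w)\cap Z^*$,
one for each $w\in W_2$, such that $\sum_{w\in W_2}g_w(z)\le10\eta$ for every
$z\in Z^*$.
\end{enumerate}
Every subset of such a set $W$ is also $r$-anchored outside $R$.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

The proof combines three lemmas. The first says that anchored vertices of an
expander with large crux can be joined in any prescribed pairing. It is proved
in Appendix~\ref{app:link}.

\begin{lemma}\label{lem:link}
Let $r\ge K$, and let $H$ be an $Mr^2$-expander with girth at least five and
$c(H,r/K)>Kr^2$. Let $W\subseteq R\subseteq V(H)$, where $|R|\le2r^2$ and $W$
is $r$-anchored outside $R$. Then, for every partition of $W$ into pairs, there
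are vertex-disjoint paths that join these pairs and have no internal vertex in
$R$.
\end{lemma}

The second lemma is our counterpart of~\cite[Lemma~3.2]{WY}. It produces an
expander in which almost every vertex still has degree at least $r$.

\begin{lemma}\label{lem:extract}
Let $m\ge1$. Every graph $G$ with minimum degree at least $r$ has a nonempty
induced subgraph $H$ with the following properties.
\begin{enumerate}[label=\rm(\roman*)]
\item At most $\varepsilon|H|$ vertices have degree less than $r$ in $H$.
\item $H$ is an $m$-expander.
\end{enumerate}
\end{lemma}

\begin{proof}
For $x\ge0$, define
\[
\varphi(x):=\varepsilon\min\{x,\;m^{1/3}x^{2/3}\}.
\]
This function is increasing and concave with $\varphi(0)=0$, so it is
subadditive. For a graph $F$, let $b(F)$ count the vertices of degree less than
$r$ in $F$. Among the nonempty induced subgraphs $H$ of $G$ with
$b(H)\le\varphi(|H|)$, choose one of least order. There is such a subgraph
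because $b(G)=0$. Property (i) is immediate.

To prove (ii), let $(S,T,S')$ be a separation of $H$ with $|S|\le|S'|$. Put
$s:=|S|+|T|$ and $s':=|S'|+|T|$. If $S=\varnothing$ and $s\ge m$, then
$|T|=s\ge m^{1/3}s^{2/3}$, and \eqref{eq:expander} holds.

Suppose that $S\ne\varnothing$. Then $H[S\cup T]$ and $H[S'\cup T]$ are
nonempty and smaller than $H$. A vertex of $S$ has the same degree in
$H[S\cup T]$ as in $H$, and similarly for $S'$. By minimality,
\[
\varphi(s)+\varphi(s')<b(H[S\cup T])+b(H[S'\cup T])
\le b(H)+2|T|\le\varphi(s+s')+2|T|.
\]
Subadditivity shows that $T\ne\varnothing$, and hence $H$ is connected.
Moreover, $s^{2/3}+x^{2/3}-(s+x)^{2/3}$ increases with $x$. For $s\ge m$ we
therefore obtain
\[
2|T|>\varepsilon m^{1/3}\bigl(2-2^{2/3}\bigr)s^{2/3}
>\frac{2\varepsilon}{5}m^{1/3}s^{2/3}.\qedhere
\]
\end{proof}

The third lemma selects the branch vertices together with the neighbors through
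which their paths will leave.

\begin{lemma}\label{lem:branch}
Let $r\ge K$, and let $H$ be a nonempty graph of girth at least five in which
at most $\varepsilon|H|$ vertices have degree less than $r$. Then there are a
set $B$ of $r+1$ vertices and, for each $b\in B$, a set
$\Sigma_b\subseteq N(b)\setminus B$ of size $r-d(b,B)$, with the following
properties, where $\Sigma:=\bigcup_{b\in B}\Sigma_b$.
\begin{enumerate}[label=\rm(\roman*)]
\item Every vertex lies in at most two of the sets $\Sigma_b$.
\item $\Sigma$ is $r$-anchored outside $B\cup\Sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $n:=|H|$, and let $D$ be the set of vertices of degree less than $r$.
Since $|D|<n$, we have $n>r$.

\medskip\noindent\emph{Step 1: a core and a balanced assignment.}
Starting from $H$, repeatedly delete a vertex whose current degree is less than
$r/3$. Let $Y$ be the set of deleted vertices, and let $Z:=V(H)\setminus Y$.
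Then $d(z,Z)\ge r/3$ for every $z\in Z$. A vertex of $Y\setminus D$ has more
than $2r/3$ neighbors deleted before it, while a vertex of $Y$ has fewer than
$r/3$ neighbors deleted after it. Hence
$\frac{2r}{3}|Y\setminus D|\le e(H[Y])\le\frac r3|Y|$, which gives
\[
|Y|\le2|D|\le2\varepsilon n.
\]

Next we spread the vertices of $Y$ over their neighbors in $Z$, by a form of
matrix scaling~\cite{Sinkhorn}. Let $Y^*$ consist of the vertices of $Y$ that
have a neighbor in $Z$, and put $\delta:=1/(100n)$. Choose
$y\colon Z\to[\delta,1]$ to minimize
\[
\Phi(y):=\sum_{w\in Y^*}\log y\bigl(N(w)\cap Z\bigr)
-\eta\sum_{z\in Z}\log y(z).
\]
For $w\in Y^*$, define a probability distribution on $N(w)\cap Z$ by
$f_w(z):=y(z)/y(N(w)\cap Z)$, and let $\mu_w$ be its largest value. Put
\[
\ell(z):=\sum_{w\in Y^*\cap N(z)}f_w(z),\qquad
Z_0:=y^{-1}(\delta),\qquad Z_1:=y^{-1}(1).
\]
We have $y(z)\,\partial\Phi/\partial y(z)=\ell(z)-\eta$. As $y$ is a minimizer,
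it follows that
\begin{equation}\label{eq:load}
\ell(z)\le\eta\ \text{ for }z\in Z\setminus Z_0,
\qquad
\ell(z)\ge\eta\ \text{ for }z\in Z\setminus Z_1.
\end{equation}
Since $\ell(Z)=|Y^*|$, the second inequality gives
$|Z\setminus Z_1|\le2\varepsilon n/\eta$. If $u\in Z_1$ and $w\in Y\cap N(u)$,
then $f_w(u)=\mu_w$ and $y(N(w)\cap Z)\ge1$. Thus, for every $u\in Z_1$,
\begin{equation}\label{eq:spread}
\sum_{w\in Y\cap N(u)}\mu_w\le\eta,
\qquad\text{and}\qquad
f_w(Z_0)\le\frac1{100}\ \text{ for all }w\in Y\cap N(u).
\end{equation}

\medskip\noindent\emph{Step 2: two stars.}
Let $X:=D\cup Y\cup(Z\setminus Z_1)$, so that $|X|\le3\varepsilon n/\eta$.
Call a vertex $b$ \emph{good} if $b\notin X$ or $d(b,Z)\ge r$. For each good
$b$, fix a set $L_b$ of $r$ neighbors of $b$, and take $L_b\subseteq Z$
whenever $d(b,Z)\ge r$. A vertex that is not good lies in $X$ and has fewer
than $r$ neighbors in $Z$. So at most $100|X|$ vertices of $Z$ have $r/100$ or
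more neighbors that are not good. Since $101|X|<n/2$, we can fix distinct
vertices $v,v'\notin X$, each having fewer than $r/100$ such neighbors.

The \emph{candidates} are the good vertices of $L_v\setminus N[v']$ and of
$L_{v'}\setminus N[v]$. These two sets are disjoint, and by~\eqref{eq:girth}
each contains between $0.98r$ and $r$ candidates. \emph{Select} each candidate
independently with probability $3/5$. For $x\notin\{v,v'\}$, call a neighbor
$z$ of $x$ \emph{open for $x$} if $z\notin N[v]\cup N[v']$, and $z\notin L_a$
for every selected candidate $a\ne x$.

Fix $x\notin\{v,v'\}$ and a function $f\colon N(x)\to[0,\mu]$, where
$\mu\le1/200$ and $0.99\le f(N(x))\le1$. We claim that
\begin{equation}\label{eq:open}
\Prob\Bigl(f\bigl(\{z:z\text{ is open for }x\}\bigr)<\frac1{10}\Bigr)
\le e^{-1/(200\mu)}\le200\mu.
\end{equation}
By~\eqref{eq:girth}, at most two neighbors of $x$ lie in $N[v]\cup N[v']$.
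Each remaining neighbor $z$ is adjacent to at most two candidates, so it is
open with probability at least $(2/5)^2$. Distinct neighbors of $x$ have no
common neighbor other than $x$, so these events are independent. The expected
weight of the open neighbors is thus at least $0.16(0.99-2\mu)>0.15$.
Since $\sum_zf(z)^2\le\mu$, Hoeffding's inequality~\cite{Hoeffding} bounds the
probability in~\eqref{eq:open} by $\exp(-2(0.05)^2/\mu)$, as claimed.

We apply~\eqref{eq:open} twice. First let $x\in Z\setminus\{v,v'\}$, and let
$f$ be uniform on $N(x)\cap Z$, with $\mu=3/r$. The probability that $x$ has
fewer than $r/30$ open neighbors in $Z$ is at most $e^{-r/600}$. Let $R_0$ be
the union of the sets $L_a$ over all candidates $a$. If $d(x,R_0)\le1$, then at
most three neighbors of $x$ can fail to be open, and this probability is zero.
By~\eqref{eq:girth}, at most $\binom{|R_0|}{2}\le2r^4$ vertices have two or
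more neighbors in $R_0$. So, with probability at least $1-2r^4e^{-r/600}$,
\begin{equation}\label{eq:core}
\text{every $x\in Z\setminus\{v,v'\}$ has at least $r/30$ open neighbors in $Z$.}
\end{equation}

Second, let $w\in Y$ have a neighbor in $Z_1$. Call $w$ \emph{blocked} if its
open neighbors in $Z\setminus Z_0$ have total $f_w$-weight less than $1/10$.
By~\eqref{eq:spread} and~\eqref{eq:open}, this has probability at most
$200\mu_w$. Call a good vertex $b$ \emph{spoiled} if $L_b$ contains a blocked
vertex. If $L_b$ meets $Y$, then $b\notin X$, and so $b\in Z_1$.
By~\eqref{eq:spread}, each good vertex is therefore spoiled with probability at
most $200\eta=0.002$. By Markov's inequality, the probability that $r/10$ or
more candidates are spoiled is at most $0.04$.

The expected number of selected candidates exceeds $1.17r$. By Hoeffding's
inequality, at least $1.1r$ are selected with probability $1-e^{-\Omega(r)}$.
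As $r\ge K$ is large, we can fix an outcome in which \eqref{eq:core} holds,
neither $v$ nor $v'$ is spoiled, and at least $r$ candidates are selected and
unspoiled.

\medskip\noindent\emph{Step 3: the branch vertices.}
Let $B$ consist of $v$, $v'$ and $r-1$ selected unspoiled candidates. For each
$b\in B$ we have $|L_b\setminus B|\ge r-d(b,B)$, so we can choose
$\Sigma_b\subseteq L_b\setminus B$ of size $r-d(b,B)$. Since
$B\subseteq N[v]\cup N[v']$, property (i) follows from~\eqref{eq:girth}.

Let $R:=B\cup\Sigma$. The set $B\cup\Sigma_v\cup\Sigma_{v'}$ lies in
$N[v]\cup N[v']$, and every other vertex of $R$ lies in $L_a$ for some selected
$a\in B$. Hence, for $x\notin B$, all neighbors that are open for $x$ lie
outside $R$. Put
\[
Z^*:=Z\setminus R,\qquad W_1:=\Sigma\cap Z,\qquad W_2:=\Sigma\cap Y.
\]
Then \ref{A1} follows from~\eqref{eq:core}. Each $w\in W_2$ has a neighbor in
$Z_1$ and is not blocked. Let $g_w$ be $f_w$ conditioned on the open neighbors
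of $w$ in $Z\setminus Z_0$. Then $g_w\le10f_w$ and $g_w$ vanishes on $Z_0$, so
\ref{A2} follows from~\eqref{eq:load}. This proves (ii).
\end{proof}

The main theorem now follows quickly.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $r<K$, then a single edge shows that $c(G,r/K)\le2$, contrary to the
hypothesis. So $r\ge K$. Apply Lemma~\ref{lem:extract} with $m:=Mr^2$ to obtain
$H$. This subgraph inherits the girth and crux hypotheses. Let $B$ and
$(\Sigma_b)_{b\in B}$ be given by Lemma~\ref{lem:branch}, and put
$R:=B\cup\Sigma$. Then $|R|\le(r+1)^2\le2r^2$.

Join adjacent vertices of $B$ by their edge. Whenever a vertex $z$ lies in
$\Sigma_b\cap\Sigma_{b'}$ with $b\ne b'$, join $b$ and $b'$ by the path $bzb'$.
By Lemma~\ref{lem:branch}(i), no vertex $z$ is used twice, and
by~\eqref{eq:girth} no pair is joined twice.

Let $W$ be the set of vertices that lie in exactly one set $\Sigma_b$. Each
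$b\in B$ has now been joined to $d(b,B)+|\Sigma_b\setminus W|$ other vertices
of $B$, so exactly $|\Sigma_b\cap W|$ remain. Assign the vertices of
$\Sigma_b\cap W$ bijectively to these remaining vertices. For each pair $b,b'$
not yet joined, pair the vertex of $\Sigma_b$ assigned to $b'$ with the vertex
of $\Sigma_{b'}$ assigned to $b$. This partitions $W$ into pairs, and $W$ is
$r$-anchored outside $R$. The paths given by Lemma~\ref{lem:link}, extended by
one edge at each end, complete a $K_{r+1}$-subdivision with branch vertices
$B$.
\end{proof}

\section{Applications}\label{sec:applications}

We verify the crux hypothesis in three settings, using the following known
estimates. As usual, $\ex(n,F)$ is the largest number of edges in an $F$-free
graph on $n$ vertices. The Hamming graph $H(k,q)$ has vertex set
$\{1,\dots,q\}^k$, with edges between vertices that differ in a single
coordinate.

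\begin{lemma}[\cite{BS}]\label{lem:cycles}
For each fixed $k\ge2$, we have $\ex(n,C_{2k})=O(n^{1+1/k})$.
\end{lemma}

\begin{lemma}[\cite{STV}]\label{lem:hamming}
If $F$ is a nonempty subgraph of $H(k,q)$, then $|F|\ge q^{d(F)/(q-1)}$.
\end{lemma}

\begin{lemma}[\cite{AC}]\label{lem:spectral}
Let $G$ be an $r$-regular graph on $n$ vertices whose second largest adjacency
eigenvalue is at most $\lambda$, where $\lambda\ge0$. Then every nonempty
subgraph $F$ of $G$ satisfies $d(F)\le r|F|/n+\lambda$.
\end{lemma}

\subsection{Graphs with forbidden subgraphs}

It is enough to exclude any one graph whose extremal number grows more slowly
than that of $C_4$.

\begin{corollary}\label{cor:forbidden}
Let $F$ be a fixed graph with $\ex(n,F)=o(n^{3/2})$. For all sufficiently large
$r$, every $F$-free graph with girth at least five and minimum degree at least
$r$ contains a $K_{r+1}$-subdivision.
\end{corollary}

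\begin{proof}
Suppose that some subgraph has $n\le Kr^2$ vertices and average degree at least
$r/K$. Then $n\ge r/K$, and the subgraph has at least
$nr/(2K)\ge n^{3/2}/(2K^{3/2})$ edges. For large $r$, this contradicts
$\ex(n,F)=o(n^{3/2})$. So Theorem~\ref{thm:main} applies.
\end{proof}

\noindent\textbf{Remark.}
By Lemma~\ref{lem:cycles}, we may take $F=C_{2k}$ for any fixed $k\ge3$.
The case $F=C_6$ proves Corollary~\ref{cor:seven}, and it shows that $5$-cycles
need not be excluded there.

\subsection{Subgraphs of Hamming graphs}

Inside Hamming graphs, girth five suffices in every dimension.

\begin{corollary}
Fix $q\ge2$. For all sufficiently large $r$ and all $k$, every subgraph of
$H(k,q)$ with girth at least five and minimum degree at least $r$ contains a
$K_{r+1}$-subdivision.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:hamming}, such a graph $G$ has
$c(G,r/K)\ge q^{r/(K(q-1))}$. This exceeds $Kr^2$ for large $r$, so
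Theorem~\ref{thm:main} applies.
\end{proof}

\subsection{Pseudorandom graphs}

Dragani\'c, Krivelevich and Nenadov~\cite{DKN} found clique subdivisions of
asymptotically optimal order in sparse spectral expanders, with no assumption
on the girth. At girth five we obtain the exact order.

\begin{corollary}
Let $G$ be an $r$-regular graph with girth at least five and $n>2K^2r^2$
vertices, where $r\ge1$. If the second largest adjacency eigenvalue of $G$ is
at most $r/(2K)$, then the largest clique subdivision in $G$ has order exactly
$r+1$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:spectral}, a subgraph with at most $Kr^2$ vertices has
average degree at most $Kr^3/n+r/(2K)<r/K$. Theorem~\ref{thm:main} gives the
lower bound, and regularity gives the upper bound.
\end{proof}

\section*{Declaration on the use of AI}
This paper, including its proofs, was produced by an AI model. It has not been
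refereed or formally verified.

\appendix

\section{Proof of Lemma~\ref{lem:link}}\label{app:link}

We use the following standard form of the Lov\'asz local lemma.

\begin{lemma}[see \cite{MR}]\label{lem:lll}
Consider finitely many events, each determined by a specified subfamily of a
family of independent random variables. Suppose that, for each event, the
probabilities of all events sharing a variable with it, itself included, sum to
at most $1/4$. Then with positive probability none of the events occurs.
\end{lemma}

The next lemma is where the growth in order pays for the decay in expansion.
Its bound does not depend on $|H|$. The proof is the classical length--area
argument, which links isoperimetry to transience and to vertex extremal length;
see Thomassen~\cite{Thomassen} and He and Schramm~\cite{HS}.

\begin{lemma}\label{lem:short}
Let $H$ be an $m$-expander, let $\omega\colon V(H)\to[0,\infty)$, and let
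$U,U'\subseteq V(H)$ each have size at least $m$. Then there is a path $Q$ from
$U$ to $U'$ with
\[
\omega(V(Q))\le\frac{130\,\|\omega\|}{\varepsilon\sqrt m}.
\]
\end{lemma}

\begin{proof}
Let $\rho(x)$ be the least weight of a path from $U$ to $x$, counting all its
vertices, and let $h^*:=\min_{x\in U'}\rho(x)$. For $0\le h<h^*$, define
\[
S_h:=\{x:\rho(x)\le h\},\quad
T_h:=\{x:\rho(x)-\omega(x)\le h<\rho(x)\},\quad
S'_h:=\{x:h<\rho(x)-\omega(x)\}.
\]
Adjacent vertices $x,x'$ satisfy $\rho(x')-\omega(x')\le\rho(x)$, so
$(S_h,T_h,S'_h)$ is a separation. Its size is at least $m$, because
$U\subseteq S_h\cup T_h$ and $U'\subseteq S'_h\cup T_h$.

For $j\ge0$, let $I_j$ be the set of $h$ for which this size lies in
$[2^jm,2^{j+1}m)$ and equals $|S_h\cup T_h|$. Define $I'_j$ in the same way
using $S'_h\cup T_h$. These sets are finite unions of intervals, and together
they cover $[0,h^*)$. The sets $S_h\cup T_h$ are nested, so their union $X$
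over $h\in I_j$ has fewer than $2^{j+1}m$ vertices. Write $|I_j|$ for the
length of $I_j$. By~\eqref{eq:expander} and the Cauchy--Schwarz inequality,
\[
\frac{\varepsilon}{5}\,2^{2j/3}m\,|I_j|
\le\int_{I_j}|T_h|\,dh\le\omega(X)\le\sqrt{2^{j+1}m}\,\|\omega\|.
\]
The sets $S'_h\cup T_h$ are nested as well, so the same bound holds for $I'_j$.
Summing over $j$ gives
\[
h^*\le\frac{10\sqrt2\,\|\omega\|}{\varepsilon\sqrt m}\sum_{j\ge0}2^{-j/6}
\le\frac{130\,\|\omega\|}{\varepsilon\sqrt m}.\qedhere
\]
\end{proof}

Below the crux scale, we move mass one step at a time with the following lemma.

\begin{lemma}\label{lem:step}
Let $r\ge K$, let $H$ satisfy $c(H,r/K)>Kr^2$, and let $X,Z^*\subseteq V(H)$ be
such that $d(x,Z^*)\ge r/30$ for every $x\in X$. Let $\mu\colon X\to(0,1]$
satisfy $\mu(X)\le2r^2$. Then there are probability distributions $p(x,\cdot)$
on $N(x)\cap Z^*$, one for each $x\in X$, such that for every $z\in Z^*$,
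\[
\max_{x\in X}p(x,z)\le\frac{60}{r}
\qquad\text{and}\qquad
\sum_{x\in X}\mu(x)p(x,z)\le\eta.
\]
\end{lemma}

\begin{proof}
Form a network on disjoint copies of $X$ and $Z^*$. The source sends an arc of
capacity $\mu(x)$ to each $x\in X$. Each $x$ sends an arc of capacity
$60\mu(x)/r$ to each of its neighbors in $Z^*$. Each $z\in Z^*$ sends an arc of
capacity $\eta$ to the sink. A flow of value $\mu(X)$ gives the required
distributions, after dividing the flow out of $x$ by $\mu(x)$.

If there is no such flow, then the max-flow min-cut theorem gives sets
$S\subseteq X$ and $T\subseteq Z^*$ with
\[
\sum_{x\in S}\mu(x)\Bigl(1-\frac{60}{r}\,d(x,Z^*\setminus T)\Bigr)>\eta|T|.
\]
Let $S^*$ consist of the vertices of $S$ that contribute a positive term. Each
of them has more than $r/60$ neighbors in $T$, and
$|S^*|\ge\mu(S^*)>\eta|T|$. In particular, $0<|T|<2r^2/\eta$. The set $T$,
together with $\lceil\eta|T|\rceil$ vertices of $S^*$, induces a subgraph with
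at most $2|T|\le Kr^2$ vertices and degree sum at least $\eta|T|r/60$. Its
average degree is at least $\eta r/120\ge r/K$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:link}]
Put $m:=Mr^2$, and let $Z^*$, $W_1$, $W_2$ and $(g_w)$ witness that $W$ is
anchored. We first send a short random walk out of every vertex of $W$. We then
connect these walks by a flow, and finally round the flow.

\medskip\noindent\emph{Short walks.}
For $w\in W_1$, let $z_0^w:=w$. For $w\in W_2$, let $z_0^w$ have distribution
$g_w$. By~\ref{A2}, the function $\mu_0(x):=\sum_w\Prob(z_0^w=x)$ is at most
$1$, and its total is $|W|\le2r^2$. By~\ref{A1}, we can apply
Lemma~\ref{lem:step} to $\mu_0$ on its support. Let $z_1^w\in Z^*$ be obtained
from $z_0^w$ by one step with the resulting transition probabilities. Apply the
lemma again, to $\mu_1(x):=\sum_w\Prob(z_1^w=x)$, and take one more step to
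obtain $z_2^w\in Z^*$.

Let $\pi_w$ be the law of the walk $(z_0^w,z_1^w,z_2^w)$, and put
$P_w:=\{z_0^w,z_1^w,z_2^w\}\setminus\{w\}\subseteq Z^*$. By construction,
\begin{equation}\label{eq:local}
\sum_{w\in W}\Prob(z\in P_w)\le12\eta\qquad\text{for every }z\in V(H).
\end{equation}

We claim that every set $U\subseteq Z^*$ satisfies
\begin{equation}\label{eq:reach}
\Prob(z_2^w\in U)\ge\frac12
\quad\Longrightarrow\quad
\text{at least $m$ vertices have a neighbor in $U$.}
\end{equation}
Condition on $z_0^w$. The probability that $z_2^w=z_0^w$ is at most $60/r$.
By~\eqref{eq:girth}, any other value of $z_2^w$ has probability at most
$(60/r)^2$. So the hypothesis of~\eqref{eq:reach} gives $|U|\ge r^2/10^4$.
Choose $U_0\subseteq U$ of size $\lceil r^2/10^4\rceil$. If fewer than $m$
vertices had a neighbor in $U_0$, then these vertices and $U_0$ would induce a
subgraph with at most $2m\le Kr^2$ vertices. By~\ref{A1}, its average degree
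would be at least $|U_0|r/(60m)\ge r/K$. This contradiction
proves~\eqref{eq:reach}.

\medskip\noindent\emph{The flow.}
Let $e=\{w,w'\}$ be one of the given pairs. A \emph{route} for $e$ is a triple
$(\sigma,Q,\sigma')$, where $\sigma$ and $\sigma'$ are walks in the supports of
$\pi_w$ and $\pi_{w'}$, and $Q$ is a path in $H$ from a neighbor of the last
vertex of $\sigma$ to a neighbor of the last vertex of $\sigma'$. A probability
distribution $\nu_e$ on these routes is \emph{admissible} if its two walk
marginals are pointwise at most $2\pi_w$ and $2\pi_{w'}$. The admissible
distributions form a compact set, which is nonempty because $H$ is connected.

Given an admissible distribution for each pair, define
\[
\beta(z):=\mathbf 1_R(z)+2\sum_{w\in W}\Prob(z\in P_w),\qquad
\gamma(z):=\sum_e\nu_e\bigl(z\in V(Q)\bigr),\qquad
\omega:=\beta+\gamma.
\]
Here $\beta$ is computed from the laws $\pi_w$, so it does not depend on the
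$\nu_e$. Choose the $\nu_e$ to minimize $\|\omega\|^2$, and put
\[
\Lambda:=\frac{130\,\|\omega\|}{\varepsilon\sqrt m}
\le\frac{\|\omega\|}{1000\,r}.
\]
We claim that every route $(\sigma,Q,\sigma')$ of positive probability
satisfies
\begin{equation}\label{eq:length}
\omega(V(Q))\le\Lambda.
\end{equation}
Fix $e=\{w,w'\}$. Call a walk in the support of $\pi_w$ \emph{slack} if its
marginal probability under $\nu_e$ is strictly less than twice its
$\pi_w$-probability. The slack walks have total $\pi_w$-probability at least
$1/2$, and the same holds for $w'$. By~\eqref{eq:reach} and
Lemma~\ref{lem:short}, there is a route for $e$ whose two walks are slack and
whose path $Q^*$ satisfies $\omega(V(Q^*))\le\Lambda$. Moving a sufficiently
small probability $t>0$ from $(\sigma,Q,\sigma')$ to this route preserves
admissibility. It changes $\|\omega\|^2$ by
\[
2t\bigl(\omega(V(Q^*))-\omega(V(Q))\bigr)+O(t^2).
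\]
Minimality therefore gives~\eqref{eq:length}.

We next bound $\Lambda$. The function $\beta$ equals $1$ on $R$. Outside $R$,
it is at most $24\eta$ by~\eqref{eq:local}, and its total there is at most
$6|W|\le12r^2$. Hence $\|\beta\|^2\le2r^2+288\eta r^2\le4r^2$. There are at
most $r^2$ pairs, so~\eqref{eq:length} gives
\[
\|\gamma\|^2\le\sum_z\gamma(z)\omega(z)
=\sum_e\E_{\nu_e}\,\omega(V(Q))\le r^2\Lambda.
\]
Thus $\Lambda\le(2+\sqrt\Lambda)/1000$. This forces $\Lambda<1$, and then
$\Lambda\le0.003$.

Since $\omega\ge1$ on $R$, it follows from~\eqref{eq:length} that the path $Q$
of every route of positive probability avoids $R$. It also follows that
$\gamma(z)\le\Lambda$ for all $z$, because a vertex with $\gamma(z)>0$ lies on
such a path. Consequently, $\omega(z)\le\Lambda+24\eta$ for every $z\notin R$.

\medskip\noindent\emph{Rounding.}
Independently for each pair $e$, choose a route $(\sigma,Q,\sigma')$ according
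to $\nu_e$. Let $V_e$ be the set of vertices of $\sigma$, $Q$ and $\sigma'$,
other than the two vertices of $e$. Then $V_e\cap R=\varnothing$, and
$H[V_e\cup e]$ is connected. At most six vertices of $V_e$ lie outside $Q$, so
\[
\omega(V_e)\le\Lambda+6(\Lambda+24\eta)<\frac1{10}.
\]
By admissibility, $\sum_e\Prob(z\in V_e)\le\omega(z)$ for every $z\notin R$.
Independence now shows that, for every pair $e$,
\[
\sum_{e'\ne e}\Prob(V_e\cap V_{e'}\ne\varnothing)
\le\E\,\omega(V_e)<\frac1{10}.
\]
The event $V_e\cap V_{e'}\ne\varnothing$ is determined by the routes of $e$ and
$e'$. The events that involve one of these two routes have total probability
less than $1/5$. By Lemma~\ref{lem:lll}, there is an outcome in which the sets
$V_e$ are pairwise disjoint. In that outcome, joining each pair $e$ by a path
inside $H[V_e\cup e]$ proves the lemma.
\end{proof}

\end{document}
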